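\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

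\title{Global well-posedness and $N$-soliton solutions for the integrable fractional derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the integrable fractional derivative nonlinear Schr\"odinger (fDNLS) equation of An, Ling and Zhang, who verified its one-soliton solution. First, we rewrite the equation as a contour integral of the diagonal Green function of the Kaup--Newell operator. This resolvent form requires no spatial decay. We then prove that it is globally well-posed in $H^k(\R)$ for every integer $k\ge1$, with bounds that are uniform in time and with unconditional uniqueness in $H^1$. The only condition is that no eigenvalue lies on the contour, and every datum meets it for a suitable contour. For the equation in its original form, we obtain a unique global classical solution for all smooth, decaying data with simple eigenvalues and no spectral singularities. We prove that the scattering data evolve linearly, and we give the time part of the Lax pair explicitly. Finally, we deduce that the fractional $N$-soliton formula solves the equation for every $N$.
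\end{abstract}

\section{Introduction}
Fractional derivatives are a standard model of anomalous dispersion, but inserting one into a soliton equation usually destroys its integrability. In 2022, Ablowitz, Been and Carr \cite{ABC} avoided this by taking a fractional power of the recursion operator, defined through the squared eigenfunctions. Their construction has since been carried over to the modified KdV and sine-Gordon equations \cite{ABC2}, to higher-order NLS equations \cite{WZY}, and to the coupled Hirota equation \cite{ALZ2}. Non-polynomial functions of recursion operators had appeared earlier, for instance in \cite{KN79,PL}.

An, Ling and Zhang \cite{ALZ} applied this construction to the derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{DNLS}
\ii q_t+q_{xx}+\ii(|q|^2q)_x=0,
\end{equation}
whose Lax pair is due to Kaup and Newell \cite{KN78}. They obtained the fDNLS equation, with linear part $\ii q_t+|\partial_x|^\epsilon q_{xx}=0$. They postulated the limits at $x=\pm\infty$ of the time part of its Lax pair, and derived an $N$-soliton formula by the inverse scattering transform (IST). They proved that the formula solves the equation for $N=1$, and asked for a more convenient method for larger $N$. The later study of the fractional Fokas--Lenells equation \cite{AL} also verifies the one-soliton solution. We know of no well-posedness theorem for a fractional equation of the type introduced in \cite{ABC}.

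Much more is known about \eqref{DNLS}. It was solved globally by the IST in \cite{JLPS,PSS}, in $H^{1/2}$ by Bahouri and Perelman \cite{BP}, and in $L^2$ in \cite{HKNV}. The third-order Kaup--Newell flow is studied in \cite{CCW}. We borrow several ideas from this literature. The method of commuting flows is due to Killip and Vi\c{s}an \cite{KV}, and the flows generated by the perturbation determinant of \eqref{DNLS} were used by Killip, Ntekoume and Vi\c{s}an \cite{KNV}. Rays free of eigenvalues appear in \cite{BP}. Our large-data bound rests on the equicontinuity theorem of Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. The new observation here is that the fDNLS vector field is a convergent superposition of such commuting vector fields, through a variant of Balakrishnan's formula for fractional powers \cite{Bal}.

The paper is arranged as follows. In Sec.~2, we recall the fDNLS equation, estimate the Green function, and derive the resolvent form of the equation (Proposition~\ref{prop:equiv}). In Sec.~3, we prove that the resolvent form is globally well-posed in $H^k$ (Theorem~\ref{thm:A}). We then solve the equation of \cite{ALZ} for data containing both solitons and radiation, and justify the time evolution used in its IST (Theorem~\ref{thm:B}). In Sec.~4, we verify the fractional $N$-soliton solution for all $N$ (Theorem~\ref{thm:C}).

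\section{The fDNLS equation and its resolvent form}
In this section we state the equation and put it in a form suited to the Cauchy problem. Throughout, $0<\epsilon<1$ and
\[
z=\lambda^2,\qquad r=-\bar q,\qquad F(z)=z^2|2z|^\epsilon,\qquad w(x)=(1+x^2)^{1/2},\qquad \sigma_3=\operatorname{diag}(1,-1).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$. The spectral problem is
\begin{equation}\label{KN}
\Phi_x=\bU\Phi,\qquad \bU=-\ii z\sigma_3+\lambda\bQ,\qquad \bQ=\begin{bmatrix}0&q\\ r&0\end{bmatrix}.
\end{equation}

\subsection{Direct scattering}
Let $\cX=\{q\in H^\infty(\R):wq\in L^2\}$. This space contains the Schwartz class $\mathcal S$. Since $\|w^{3/4}\partial_x^jq\|_2\lesssim\|wq\|_2^{3/4}\|q\|_{H^{4j}}^{1/4}$, all derivatives of $q\in\cX$ are integrable.

Let $D^\pm=\{\pm\im\lambda^2>0\}$, and orient $\Sigma=\R\cup\ii\R$ as the boundary of $D^+$. For $q\in\cX$, let $\Phi^\pm=[\phi_1^\pm,\phi_2^\pm]=(\phi^\pm_{il})$ be the Jost solutions, with $\Phi^\pm\sim\ee^{-\ii zx\sigma_3}$ as $x\to\pm\infty$. Put
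\[
\Phi^-=\Phi^+\mathbf S,\qquad \mathbf S=(s_{il}),\qquad \rho_1=s_{21}/s_{11},\qquad \rho_2=s_{12}/s_{22}.
\]
The functions $\phi_1^-,\phi_2^+,s_{11}$ are analytic in $D^+$, and $\phi_1^+,\phi_2^-,s_{22}$ are analytic in $D^-$. All are continuous up to $\Sigma$. Diagonal entries are even in $\lambda$ and off-diagonal entries are odd. Moreover, $s_{22}(\lambda)=\overline{s_{11}(\bar\lambda)}$ and $s_{12}(\lambda)=-\overline{s_{21}(\bar\lambda)}$.

A gauge transformation \cite{KN78}, \cite[Sec.~2.1]{BP} turns \eqref{KN} into a Zakharov--Shabat problem whose potentials have all derivatives in $L^1$. Its Volterra equations, and those of \eqref{KN}, give the following standard facts.
\begin{itemize}
\item[(J1)] As $\lambda\to\infty$ in the closed domains of analyticity, the entries of $\Phi^\pm\ee^{\ii zx\sigma_3}$ are bounded, the off-diagonal ones are $O(\lambda^{-1})$, and $s_{11}\to\ee^{-\ii\|q\|_2^2/2}$. On $\Sigma$, $s_{12}$ and $s_{21}$ decay faster than any power.
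\item[(J2)] $s_{11}$ depends continuously on $q\in W^{1,1}$, uniformly on $\overline{D^+}$. For fixed $\lambda$, the Jost solutions depend smoothly on $q\in L^1$.
\end{itemize}
Let $\cX_{\rm reg}$ be the set of $q\in\cX$ for which $s_{11}$ has no zeros on $\Sigma$ and only simple zeros in $D^+$. This is the setting of \cite{ALZ}, and $\cX_{\rm reg}\cap\mathcal S$ is dense in $\mathcal S$ \cite[Sec.~2.1]{BP}. We denote the zeros by $\pm\lambda_1,\dots,\pm\lambda_N$, and set
\[
z_j=\lambda_j^2,\qquad \phi_1^-(\lambda_j)=b_j\phi_2^+(\lambda_j),\qquad c_j=b_j/s_{11}'(\lambda_j),\qquad d_j=-\bar c_j .
\]

In \cite[Sec.~2.4]{ALZ} the fDNLS equation is written with integrals over large arcs in $D^\pm$:
\[
q_t=-\frac2\pi\int_{{\rm arcs}\,+}\frac{\lambda^3|2z|^\epsilon}{s_{11}^2}J_1\,\partial_x(\phi_{12}^+)^2\dd\lambda
+\frac2\pi\int_{{\rm arcs}\,-}\frac{\lambda^3|2z|^\epsilon}{s_{22}^2}J_2\,\partial_x(\phi_{11}^+)^2\dd\lambda ,
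\]
where $J_l=\int\big((\phi_{1l}^-)^2\bar q-(\phi_{2l}^-)^2q\big)\dd y$. The factor $|2z|^\epsilon$ is not analytic, so each integral stands for an integral over $\Sigma$ plus residues. This is how it is evaluated in \cite[Sec.~3]{ALZ}. By \eqref{KN}, the integrand of $J_l$ equals $-\lambda^{-1}\partial_y(\phi^-_{1l}\phi^-_{2l})$. Hence $J_1=-s_{11}s_{21}/\lambda$ and $J_2=-s_{12}s_{22}/\lambda$ on $\Sigma$. At an eigenvalue, $J_1(\lambda_j)=0$ and $J_1'(\lambda_j)=-b_js_{11}'(\lambda_j)/\lambda_j$, and similarly at $\bar\lambda_j$. The fDNLS equation on $\cX_{\rm reg}$ is therefore
\begin{equation}\label{fDNLS}
\begin{split}
q_t=\partial_x\Big\{&-\frac2\pi\int_\Sigma z|2z|^\epsilon\big(\rho_1(\phi_{12}^+)^2-\rho_2(\phi_{11}^+)^2\big)\dd\lambda\\
&+8\ii\sum_{j=1}^N|2z_j|^\epsilon\big(z_jc_j\,\phi_{12}^+(\lambda_j)^2+\bar z_jd_j\,\phi_{11}^+(\bar\lambda_j)^2\big)\Big\}.
\end{split}
\end{equation}

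\subsection{The Green function}
Now let $q\in L^2$ and $z\notin\R$. Put $L=\partial_x-\bU$, $L_0=\partial_x+\ii z\sigma_3$ and $K=\lambda L_0^{-1}\bQ$. We use the following facts from \cite[Sec.~2.2]{BP}.
\begin{itemize}
\item $K$ is Hilbert--Schmidt, with $\|K\|_{\rm HS}^2=|z|\|q\|_2^2/|\im z|$.
\item $a(z;q)=\det_2(I-K)$ is holomorphic in $z$, and $a(\bar z)=\overline{a(z)}$. It equals $s_{11}$ when $\im z>0$ and $q\in\cX$.
\item In any sector $|z|\le c|\im z|$, $a$ is Lipschitz on bounded subsets of $L^2$, uniformly in $z$. There it tends to $1$ as $z\to0$, and to $\ee^{\mp\ii\|q\|_2^2/2}$ as $z\to\infty$ with $\pm\im z>0$.
\end{itemize}
Fix $\theta\in(0,\pi)$ and a compact set $\Gamma_0\subset\C\setminus\R$, possibly empty, that is invariant under conjugation. Define
\[
\Gamma_\theta=\{s\ee^{\pm\ii\theta}:s>0\},\qquad \Gamma=\Gamma_\theta\cup\Gamma_0,\qquad
\cO=\{q\in L^2:a(z;q)\ne0\text{ for all }z\in\Gamma\}.
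\]
We call a subset of $\cO$ \emph{controlled} if it is bounded in $L^2$ and $|a(z;q)|$ is bounded below on it, uniformly in $z\in\Gamma$. By the facts above, $\cO$ is open and its compact subsets are controlled.

If $a(z;q)\neq0$, let $\bG(x,y)$ be the kernel of $L^{-1}$. With $\tau=\operatorname{sgn}\im z$, set
\[
\bR(x)=-\tau\big(\bG(x+0,x)+\bG(x-0,x)\big),\qquad
(\cG\bW)(x)=-2\tau\int\bG(x,y)\bW(y)\bG(y,x)\,\dd y .
\]
When we vary the potential, we regard $q$ and $r$ as independent.

\begin{proposition}\label{prop:G}
Suppose that $a(z;q)\ne0$.
\begin{itemize}
\item[\rm(i)] $\bR=\begin{bmatrix}A&\lambda B\\ \lambda C&-A\end{bmatrix}$, where $A,B,C$ depend on $\lambda$ only through $z$, and $C(\bar z)=\overline{B(z)}$. Moreover, $\bR\to\sigma_3$ as $|x|\to\infty$, and
\begin{equation}\label{ABC}
A_x=z(qC-rB),\quad B_x=-2\ii zB-2qA,\quad C_x=2\ii zC+2rA,\quad A^2+zBC=1 .
\end{equation}
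\item[\rm(ii)] $\bR\in L^\infty$ and the operator $\cG:L^2\to L^2$ depend holomorphically on $(q,r)\in L^2\times L^2$. On a controlled set, $\|\bR\|_\infty\lesssim1$ uniformly in $z\in\Gamma$.
\item[\rm(iii)] The first variations are
\begin{equation}\label{var}
\delta\bR=\cG(\lambda\,\delta\bQ),\qquad \delta a=\tfrac12\tau za\int(B\,\delta r+C\,\delta q)\,\dd x .
\end{equation}
\item[\rm(iv)] If $\bV\in L^\infty$ and $\bV_x\in L^2$, then $\cG(\bV_x-[\bU,\bV])=[\bV,\bR]$.
\end{itemize}
\end{proposition}

\begin{proof}
Carleman's inequality \cite[Sec.~XI.6]{DS} gives $\|(I-K)^{-1}\|\le\ee^{(1+\|K\|_{\rm HS}^2)/2}/|a|$. The entries of the kernel $\bG_0$ of $L_0^{-1}$ are bounded by $\ee^{-|\im z||x-y|}$. Hence $L_0^{-1}\bQ:L^2\to L^\infty$ has norm $\lesssim\|q\|_2$. The identities
\[
L^{-1}=(I-K)^{-1}L_0^{-1}=L_0^{-1}+\lambda L_0^{-1}\bQ L^{-1}
\]
now give $\|\bG(\cdot,y)\|_2+\|\bG(x,\cdot)\|_2\lesssim|z|^{-1/2}$. They also show that $\bG-\bG_0$ is continuous and bounded, and tends to zero as $|x|\to\infty$. These bounds are uniform for $z\in\Gamma$ on controlled sets, and the kernels depend holomorphically on $(q,r)$ in the same norms. Schur's test bounds $\cG$ on $L^2$. This proves (ii), and it shows that $\bR=\sigma_3-2\tau(\bG-\bG_0)(x,x)\to\sigma_3$.

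Off the diagonal, $\partial_x\bG=\bU(x)\bG$ and $\partial_y\bG=-\bG\bU(y)$. Therefore $\bR_x=[\bU,\bR]$, so $\tr\bR=0$ and $\det\bR=-1$. The symmetries $\lambda\mapsto-\lambda$ and $\lambda\mapsto\bar\lambda$ of \eqref{KN} complete the proof of (i).

Part (iii) follows from $\delta(L^{-1})=L^{-1}\lambda\,\delta\bQ\,L^{-1}$ and
\[
\delta\log a=-\tr\big[\big((I-K)^{-1}-I\big)\delta K\big]=-\lambda\int\tr\big[(\bG-\bG_0)(x,x)\,\delta\bQ(x)\big]\dd x .
\]

For (iv), the integrand of $\cG(\bV_x-[\bU,\bV])$ is $\partial_y\big(\bG(x,y)\bV(y)\bG(y,x)\big)$ when $y\neq x$. Its integral is $\bG_+\bV\bG_--\bG_-\bV\bG_+$, where $\bG_\pm=\bG(x\pm0,x)=\frac12(-\tau\bR\pm I)$. This equals $-\frac\tau2[\bV,\bR]$.
\end{proof}

Since $B$ and $C$ are bounded, \eqref{ABC} gives
\begin{equation}\label{BC}
B=-2(\partial_x+2\ii z)^{-1}(qA),\qquad C=2(\partial_x-2\ii z)^{-1}(rA).
\end{equation}

\subsection{Explicit form of the fDNLS equation}
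We write $\kappa$ for the spectral parameter when it runs over $\Gamma$, and $\langle\kappa\rangle=1+|\kappa|$. Define
\begin{equation}\label{E}
E(\kappa)=\kappa^2B(\kappa)-\ii\kappa q-B_2,\qquad B_2=-\tfrac12\big(q_x+\ii|q|^2q\big).
\end{equation}
Equation \eqref{DNLS} is $q_t=-2\ii\partial_xB_2$. We also abbreviate
\[
\alpha=\kappa(A-1),\quad\beta=\kappa B,\quad\gamma=\kappa C,\qquad
\alpha_1=\alpha-\tfrac12qr,\quad\beta_1=\beta-\ii q,\quad\gamma_1=\gamma-\ii r .
\]

\begin{lemma}\label{lem:E}
Let $k\ge1$ be an integer, and let $q$ range over a controlled set that is bounded in $H^k$. Then, uniformly in $\kappa\in\Gamma$,
\begin{equation}\label{est1}
\|\beta\|_{H^k}+\|\gamma\|_{H^k}+\|A_x\|_{H^k}\lesssim1,\qquad \|E\|_{H^{k-2}}\lesssim\langle\kappa\rangle^{-1}.
\end{equation}
There is also $Z\geq1$ such that, for $|\kappa|\ge Z$,
\begin{equation}\label{est2}
|A-1|\le\tfrac12,\qquad\|\alpha\|_{H^k}\lesssim1,\qquad\|\alpha_1\|_{H^{k-1}}+\|\beta_1\|_{H^{k-1}}+\|\gamma_1\|_{H^{k-1}}\lesssim|\kappa|^{-1}.
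\end{equation}
\end{lemma}

\begin{proof}
The multipliers $\kappa(\partial_x\pm2\ii\kappa)^{-1}$ are uniformly bounded on $\Gamma$. By \eqref{BC}, $\|\beta\|_{H^j}\lesssim\|qA\|_{H^j}$ and $\|\gamma\|_{H^j}\lesssim\|rA\|_{H^j}$. We also have $A_x=q\gamma-r\beta$ and
\begin{equation}\label{mult}
\|fA\|_{H^{j+1}}\lesssim\big(\|A\|_\infty+\|A_x\|_{H^j}\big)\|f\|_{H^{j+1}} .
\end{equation}
Starting from $\|A\|_\infty\lesssim1$, induction on $j=0,\dots,k$ gives the first estimate in \eqref{est1}. It implies the second for bounded $\kappa$.

Next, $A^2-1=-\beta\gamma/\kappa=O(\kappa^{-1})$ in $L^\infty$, and $A$ is continuous with limit $1$. So $|A-1|\le\frac12$ for large $\kappa$, and $\alpha=-\beta\gamma/(1+A)$ is bounded in $H^k$. Equations \eqref{ABC} can be rearranged as
\begin{equation}\label{rec}
\kappa\beta_1=\ii q\alpha+\tfrac\ii2\beta_x,\qquad
\kappa\gamma_1=\ii r\alpha-\tfrac\ii2\gamma_x,\qquad
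-2\alpha_1=\ii q\gamma_1+\ii r\beta_1+\beta_1\gamma_1+\alpha^2/\kappa .
\end{equation}
As $\gamma_1$ is bounded in $H^k$, this proves \eqref{est2}. Finally,
\[
E=\kappa\beta_1-B_2=\ii q\alpha_1+\tfrac\ii2\partial_x\beta_1=O(\kappa^{-1})\quad\text{in }H^{k-2}.\qedhere
\]
\end{proof}

Define a complex measure on $\Gamma_\theta$ by
\[
\dd m(\kappa)=\frac{2^\epsilon}{\pi}\sin\frac{\pi\epsilon}2\;\ee^{\pm\ii\epsilon(\theta-\pi/2)}s^{\epsilon-1}\dd s,\qquad\kappa=s\ee^{\pm\ii\theta}.
\]
The formula $\int_0^\infty s^{\epsilon-1}(s+b)^{-1}\dd s=\pi b^{\epsilon-1}/\sin\pi\epsilon$, valid for $|\arg b|<\pi$, yields
\begin{equation}\label{Bal}
z^3\int\frac{\dd m(\kappa)}{z-\kappa}=F_\theta(z):=
\begin{cases}z^2(2z)^\epsilon,&|\arg z|<\theta,\\ z^2(-2z)^\epsilon,&|\arg(-z)|<\pi-\theta.\end{cases}
\end{equation}
In particular, $F_\theta=F$ on the real axis for every $\theta$.

We call a finite complex measure $\mu$ \emph{admissible} if it has compact support in $\Gamma$ and $\mu(\bar\Delta)=-\overline{\mu(\Delta)}$ for all Borel sets $\Delta$. For such $\mu$, put
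\[
X_\mu(q)=-\partial_x\int B(\kappa;q)\,\dd\mu(\kappa).
\]
Fix an admissible measure $\mu_0$ on $\Gamma_0$, possibly zero. The \emph{resolvent form} of the fDNLS equation is
\begin{equation}\label{res}
q_t=X(q):=2\ii\,\partial_x\int_{\Gamma_\theta}E(\kappa;q)\,\dd m(\kappa)+X_{\mu_0}(q).
\end{equation}
By Lemma~\ref{lem:E}, $X$ maps $H^k\cap\cO$ into $H^{k-3}$. The measure $\mu_0$ serves to prescribe the dispersion relation at the eigenvalues.

\begin{proposition}\label{prop:equiv}
Let $q\in\cX_{\rm reg}$, and choose $\theta$ so that no $z_j$ lies on $\Gamma_\theta$. Around the points $\zeta\in\{z_j,\bar z_j\}$, take disjoint closed discs that avoid $\R\cup\Gamma_\theta$ and are placed symmetrically. Let $\Gamma_0$ be the union of their boundaries, oriented counterclockwise. On the circle around $\zeta$, put
\begin{equation}\label{mu0}
\dd\mu_0=\frac1\pi\big(|2\zeta|^\epsilon\kappa^2-F_\theta(\kappa)\big)\frac{\dd\kappa}\kappa .
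\end{equation}
Then $X(q)$ equals the right side of \eqref{fDNLS}.
\end{proposition}

\begin{proof}
Let $\mathbf Y=[\phi_1^-/s_{11},\phi_2^+]$ in $D^+$ and $\mathbf Y=[\phi_1^+,\phi_2^-/s_{22}]$ in $D^-$. Building $\bG$ from the decaying columns of $\mathbf Y$ gives $\bR=\mathbf Y\sigma_3\mathbf Y^{-1}$. Thus $\lambda B=-2\phi_{11}^-\phi_{12}^+/s_{11}$ in $D^+$, and $\lambda B=-2\phi_{11}^+\phi_{12}^-/s_{22}$ in $D^-$. As a function of $z$, $B$ is meromorphic off $\R$, has continuous boundary values $B_\pm$, and is $O(z^{-1})$ by (J1). Its jump and residues are
\begin{gather*}
\lambda(B_+-B_-)=-2\big(\rho_1(\phi_{12}^+)^2-\rho_2(\phi_{11}^+)^2\big),\\
\Res_{z_j}B=-4c_j\phi_{12}^+(\lambda_j)^2,\qquad\Res_{\bar z_j}B=-4d_j\phi_{11}^+(\bar\lambda_j)^2 .
\end{gather*}
For fixed $x$, Cauchy's formula gives
\[
B(\kappa)=\int\frac{\dd\nu(s)}{\kappa-s},\qquad
\dd\nu=-\frac1{2\pi\ii}(B_+-B_-)\,\dd s+\sum_\zeta(\Res_\zeta B)\,\delta_\zeta .
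\]
Since $\int_\R f(s)\,\dd s=\int_\Sigma\lambda f(\lambda^2)\,\dd\lambda$, the right side of \eqref{fDNLS} is $-2\ii\partial_x\int s^{-1}F(s)\,\dd\nu(s)$.

By (J1), $\nu$ has finite moments of all orders. Hence $\kappa^2B(\kappa)$ is the sum of an affine function of $\kappa$ and $\int s^2(\kappa-s)^{-1}\dd\nu$, and the last term is $O(\kappa^{-1})$ on $\Gamma_\theta$. By Lemma~\ref{lem:E}, that term must be $E(\kappa)$. Since $\int|\kappa-s|^{-1}\dd|m|(\kappa)\lesssim|s|^{\epsilon-1}$ on the support of $\nu$, Fubini's theorem and \eqref{Bal} give $\int E\,\dd m=-\int s^{-1}F_\theta\,\dd\nu$. The residue theorem gives $\int B\,\dd\mu_0=2\ii\int s^{-1}(F-F_\theta)\,\dd\nu$. Substituting both into \eqref{res} proves the claim.
\end{proof}

\section{Global solutions of the fDNLS equation}
In this section we solve \eqref{res} as a limit of the flows of $X_\mu$, and then return to \eqref{fDNLS}.

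\subsection{Commuting flows}
For $\kappa\in\Gamma$ and $z\ne\kappa$, let
\begin{equation}\label{Vk}
\bV_\kappa(\lambda)=\frac{zA(\kappa)\sigma_3+\lambda\kappa\bP(\kappa)}{z-\kappa},\qquad
\bP=\begin{bmatrix}0&B\\ C&0\end{bmatrix}.
\end{equation}
Equations \eqref{ABC} at the point $\kappa$ give
\begin{equation}\label{zc}
\partial_x\bV_\kappa-[\bU,\bV_\kappa]=-\lambda\,\partial_x\bP(\kappa).
\end{equation}

\begin{proposition}\label{prop:flow}
For admissible $\mu$, $X_\mu$ is a real-analytic vector field on $\cO$ with a global flow $\ee^{tX_\mu}$. These flows commute, conserve $a$ and $\|q\|_2$, and are continuous on $\R\times(H^k\cap\cO)$ for every $k\ge0$. If $w^lq_0\in L^2$, the orbit of $q_0$ is $C^1$ in $w^{-l}L^2$. In particular, the flows preserve $\mathcal S\cap\cO$.
\end{proposition}

\begin{proof}
Analyticity follows from \eqref{BC} and Proposition~\ref{prop:G}(ii). Let $\delta_\kappa$ be the derivative in the direction $\delta\bQ=-\partial_x\bP(\kappa)$. By the symmetry of $\mu$, the derivative $\int\delta_\kappa\,\dd\mu$ preserves the relation $r=-\bar q$, and it is the derivative along $X_\mu$.

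By \eqref{zc} and Proposition~\ref{prop:G}(iii),(iv), $\delta_\kappa\bR(z)=[\bV_\kappa,\bR(z)]$. In particular,
\[
\delta_\kappa B(z)=2\,\frac{zA(\kappa)B(z)-\kappa A(z)B(\kappa)}{z-\kappa}.
\]
This is symmetric in $z$ and $\kappa$, so the vector fields $X_\mu$ commute. Next, \eqref{ABC} implies
\begin{gather}
\delta_\kappa(qr)=-2\ii A_x(\kappa),\label{mass}\\
(z-\kappa)\big(B(z)C_x(\kappa)+C(z)B_x(\kappa)\big)=-\partial_x\big[\kappa B(z)C(\kappa)+\kappa C(z)B(\kappa)+2A(z)A(\kappa)\big].\notag
\end{gather}
Integrating in $x$ and using \eqref{var}, we see that $\|q\|_2$ is conserved and that $\delta_\kappa a(z)=0$. The latter holds first where $z\neq\kappa$ and $a(z)\ne0$, and then for all $z$ by continuity. Each orbit is thus controlled, so $X_\mu$ is bounded in $L^2$ along it. At a finite end time the orbit would have a limit with the same $a$, hence a limit in $\cO$. So the flow is global.

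By \eqref{BC}, an orbit solves the linear equation $q_t=\Lambda(t)q$, where
\[
\Lambda(t)f=2\int\partial_x(\partial_x+2\ii\kappa)^{-1}\big(A(\kappa;q(t))f\big)\dd\mu(\kappa).
\]
The operator $\Lambda(t)$ is bounded on $w^{-l}L^2$ and depends continuously on $q(t)\in L^2$. By \eqref{ABC}, \eqref{BC} and \eqref{mult}, the map $q\mapsto A_x$ is continuous from $H^{k-1}\cap\cO$ to $H^{k-1}$. So $\Lambda(t)$ is bounded on $H^k$ and depends continuously on $q(t)\in H^{k-1}$. Linear ODE theory and induction on $k$ give the remaining claims.
\end{proof}

We need two known results on Schwartz potentials. The first is the following.

\begin{theorem}[{\cite[Theorem 1.5]{HKV}}]\label{thm:HKV}
Let $\cC\subset\mathcal S$ be bounded and equicontinuous in $L^2$. Then the set of $q\in\mathcal S$ with $a(\cdot;q)\equiv a(\cdot;\tilde q)$ for some $\tilde q\in\cC$ is also bounded and equicontinuous in $L^2$.
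\end{theorem}

Here equicontinuity means that $\|q(\cdot+y)-q\|_2\to0$ uniformly as $y\to0$. The second result is that, for $q\in\mathcal S$, $\log a$ has an expansion in powers of $z^{-1}$ whose coefficients are scaling-homogeneous polynomial functionals \cite{KN78}, \cite[Sec.~2.1]{BP}. The coefficient of $z^{-2k}$ is a nonzero multiple of
\[
I_k(q)=\|\partial_x^kq\|_2^2+P_k(q).
\]
Here $P_k$ is a finite sum of integrals of monomials with $2l\ge4$ factors and $2k+1-l$ derivatives in total. After integration by parts, no factor has more than $k$ derivatives, and at most one has exactly $k$. Sobolev embedding then gives
\begin{equation}\label{Pk}
|P_1|\lesssim\|q\|_6^3\|q_x\|_2+\|q\|_6^6,\qquad
|P_k|\le C(\|q\|_{H^{k-1}})\,(1+\|q\|_{H^k})\quad(k\ge2).
\end{equation}
It also shows that $P_k$ is continuous along sequences that are bounded in $H^k$ and converge in $L^2$. By density, the flows $\ee^{tX_\mu}$ conserve $I_k$ on $H^k\cap\cO$.

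\begin{lemma}\label{lem:apriori}
Let $k\geq1$. Every compact set $\cC\subset H^k\cap\cO$ lies in a controlled set $\cC_*$ that is closed in $L^2$, bounded in $H^k$, and invariant under all the flows $\ee^{tX_\mu}$.
\end{lemma}

\begin{proof}
Choose $\cC'\subset\mathcal S$ whose closure in $H^k$ is compact, lies in $\cO$, and contains $\cC$. Let $\cC_*$ be the $L^2$ closure of $\{\ee^{X_\mu}q:q\in\cC',\ \mu\text{ admissible}\}$. It is controlled because $a$ and $\|q\|_2$ are conserved. It is invariant because $\ee^{X_\mu}\ee^{X_{\mu'}}=\ee^{X_{\mu+\mu'}}$.

The functions $\ee^{X_\mu}q$ are Schwartz, so they are equicontinuous by Theorem~\ref{thm:HKV}. Splitting them into low and high frequencies and using the Gagliardo--Nirenberg inequality, we get $\|\cdot\|_6^3\le\eta\|\partial_x\cdot\|_2+C_\eta$ on this family, for every $\eta>0$. Conservation of $I_1$ and \eqref{Pk} now bound the family in $H^1$, as in \cite{KNV}. Conservation of $I_2,\dots,I_k$ bounds it in $H^k$, and this bound passes to the closure.
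\end{proof}

The next lemma is the key to uniqueness in $H^1$.

\begin{lemma}\label{lem:lin}
For $q\in H^1\cap\cO$, the derivative $\dd X_\mu(q)$ extends to a bounded operator on $H^{-2}$. The extension depends continuously on $q\in H^1$ in operator norm.
\end{lemma}

\begin{proof}
By \eqref{var}, $\dd X_\mu(q)\delta q=-\partial_x\int(\cG\,\delta\bQ)_{12}\,\dd\mu$. So it suffices to bound $\cG:H^{-2}\to H^{-1}$. For $\bW\in L^2$, write $\bW=\bW_0+\partial_x\bW_1$, with $\bW_0=(1-\partial_x^2)^{-1}\bW$ and $\bW_1=-\partial_x\bW_0$. Proposition~\ref{prop:G}(iv) gives
\[
\cG\bW=\cG\big(\bW_0+[\bU,\bW_1]\big)+[\bW_1,\bR].
\]
The matrices $\bU$ and $\bR$ are bounded and have derivatives in $L^2$, so they are multipliers on $L^2$ and on $H^{-1}$. Starting from $\cG:L^2\to L^2$, the identity gives first $\cG:H^{-1}\to L^2$ and then $\cG:H^{-2}\to H^{-1}$. Every operator used here depends continuously on $q\in H^1$, uniformly for $\kappa\in\operatorname{supp}\mu$.
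\end{proof}

\subsection{Global well-posedness}
Truncating the integral in \eqref{res} is not enough to produce a field $X_\mu$, because $E$ contains the differential term $B_2$. We remove this term by interpolation. Let $\omega=n\ee^{\ii\theta}$. For a function $f$ on $\Gamma_\theta$, put
\[
[f]_n=\int_{1/n\le|\kappa|\le n}\Big(f(\kappa)-\frac{\kappa-\bar\omega}{\omega-\bar\omega}f(\omega)-\frac{\kappa-\omega}{\bar\omega-\omega}f(\bar\omega)\Big)\dd m(\kappa).
\]
This functional annihilates affine functions of $\kappa$. The two interpolation weights are bounded, so in any norm
\begin{equation}\label{trunc}
\|f(\kappa)\|\le\langle\kappa\rangle^{-1}\quad\Longrightarrow\quad\Big\|[f]_n-\int f\,\dd m\Big\|\lesssim\eta_n:=n^{-\epsilon}+n^{\epsilon-1}.
\end{equation}
Define admissible measures $\mu_n$, $n\geq2$, by
\[
\int g\,\dd\mu_n=-2\ii[\kappa^2g]_n+\int g\,\dd\mu_0 .
\]
Write $X_n=X_{\mu_n}$ and $\cT_n(t)=\ee^{tX_n}$. Then $X_n=2\ii\partial_x[E]_n+X_{\mu_0}$. For $\cC_*$ as in Lemma~\ref{lem:apriori}, Lemma~\ref{lem:E} and \eqref{trunc} give
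\begin{equation}\label{Xn}
\sup_{q\in\cC_*}\|X_n(q)-X(q)\|_{H^{k-3}}\lesssim\eta_n\longrightarrow0 .
\end{equation}

\begin{theorem}\label{thm:A}
Let $k\ge1$ be an integer and $q_0\in H^k\cap\cO$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{res} has a solution $q(t)=\cT(t)q_0$ in $C(\R;H^k\cap\cO)\cap C^1(\R;H^{k-3})$ with $q(0)=q_0$. It conserves $a$, $\|q\|_2$ and $I_1,\dots,I_k$, and $\sup_{t\in\R}\|q(t)\|_{H^k}<\infty$.
\item[\rm(ii)] The map $(t,q_0)\mapsto\cT(t)q_0$ is continuous from $\R\times(H^k\cap\cO)$ to $H^k$.
\item[\rm(iii)] On any interval $I\ni0$, this is the only distributional solution in $C(I;H^1\cap\cO)$ with $q(0)=q_0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\cC\subset H^k\cap\cO$ be compact, and take $\cC_*$ from Lemma~\ref{lem:apriori}. Commutativity gives $\cT_n(t)=\ee^{t(X_n-X_{n'})}\cT_{n'}(t)$, and the flow of $X_n-X_{n'}$ preserves $\cC_*$. So by \eqref{Xn},
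\[
\sup_{q\in\cC_*}\|\cT_n(t)q-\cT_{n'}(t)q\|_{H^{-2}}\lesssim|t|(\eta_n+\eta_{n'}).
\]
We interpolate with the $H^1$ bound. It follows that $\cT_n(t)q$ converges in $L^2$, uniformly for $q\in\cC_*$ and bounded $t$. The limit $\cT(t)q$ lies in $\cC_*$, is $L^2$-continuous in $(t,q)$, and conserves $a$ and $\|q\|_2$. The group law also passes to the limit. By \eqref{Xn}, $X$ is continuous from $(\cC_*,L^2)$ to $H^{-2}$. Letting $n\to\infty$ in the integral equation for $\cT_n$ gives $\cT(t)q=q+\int_0^tX(\cT(s)q)\,\dd s$.

\emph{Continuity.} Weak lower semicontinuity and the continuity property of $P_j$ give $I_j(\cT(t)q)\le I_j(q)$ for $j\le k$. Applying this to $\cT(-t)$ gives equality. Now let $(t_l,q_l)\to(t,q)$ in $\R\times(H^k\cap\cO)$, and take $\cC=\{q_l\}\cup\{q\}$. Then $\cT(t_l)q_l\to\cT(t)q$ in $L^2$, the sequence is bounded in $H^k$, and the values of $I_k$ converge. Hence the norms $\|\partial_x^k\cT(t_l)q_l\|_2$ converge to $\|\partial_x^k\cT(t)q\|_2$, and the convergence is strong in $H^k$. This proves (ii). By \eqref{Xn}, $X(\cT(t)q)$ is then continuous in $H^{k-3}$, which completes (i).

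\emph{Uniqueness.} Let $q\in C(I;H^1\cap\cO)$ solve \eqref{res}. We may assume that $I$ is compact, and we take $k=1$ and $\cC=q(I)$. By the equation, $q\in C^1(I;H^{-2})$.

Fix $n$, and let $D(s,u)$ be the derivative of $u\mapsto\cT_n(s)u$. It solves $\partial_sD=\dd X_n(\cT_n(s)u)D$. By Lemma~\ref{lem:lin}, it extends to a bounded operator on $H^{-2}$ that is norm-continuous in $(s,u)\in\R\times(H^1\cap\cO)$. Commutativity gives $D(s,u)X_{n'}(u)=X_{n'}(\cT_n(s)u)$. Letting $n'\to\infty$ in $H^{-2}$, we obtain
\[
D(s,u)X(u)=X(\cT_n(s)u).
\]
Put $p(t)=\cT_n(-t)q(t)\in\cC_*$. For small $h$, let $\Delta=q(t+h)-q(t)$. Then
\[
\cT_n(-t)q(t+h)-\cT_n(-t)q(t)=\int_0^1D\big(-t,q(t)+\sigma\Delta\big)\Delta\,\dd\sigma .
\]
Here $\Delta\to0$ in $H^1$ and $\Delta/h\to X(q(t))$ in $H^{-2}$. Therefore $p\in C^1(I;H^{-2})$ and $p_t=X(p)-X_n(p)$. By \eqref{Xn}, $\|\cT_n(-t)q(t)-q_0\|_{H^{-2}}\lesssim|t|\eta_n$. Letting $n\to\infty$ gives $\cT(-t)q(t)=q_0$, that is, $q(t)=\cT(t)q_0$.
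\end{proof}

\begin{remark}\label{rem:all}
Take $\Gamma_0=\emptyset$. Since $a(\cdot;q_0)$ has at most countably many zeros, \emph{every} $q_0\in H^1$ lies in $\cO$ for all but countably many $\theta$. Thus Theorem~\ref{thm:A} allows large data without decay, spectral singularities, multiple eigenvalues, and infinitely many eigenvalues.

For $q\in\cX$ the choice of $\theta$ can be removed. Indeed, $|s_{11}|^2=1+|s_{21}|^2$ for $z\le0$, so by (J1) the function $a$ has no zeros in some sector $\theta_0\le\arg z<\pi$. The proof of Lemma~\ref{lem:E} applies in closed subsectors. By Cauchy's theorem, $X(q)$ is then independent of $\theta\in[\theta_0,\pi)$. In this way one equation is globally solvable for all data in $\cX$, and so for all Schwartz data. It uses the principal branch $z^2(2z)^\epsilon$ at the eigenvalues, whereas \eqref{fDNLS} uses $z^2|2z|^\epsilon$.
\end{remark}

\subsection{Time evolution}
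To return to \eqref{fDNLS}, we must show that the Jost solutions continue to exist for $t\ne0$.

\begin{lemma}\label{lem:w}
If $q_0\in H^2\cap\cO$ and $wq_0\in L^2$, then $\|w\cT_n(t)q_0\|_2^2\le\ee^{c|t|}(1+\|wq_0\|_2^2)$, with $c$ independent of $n$. The same bound holds for $\cT(t)q_0$.
\end{lemma}

\begin{proof}
Let $q=\cT_n(t)q_0$ and $y=\|wq\|_2^2$. By Lemma~\ref{lem:apriori}, Lemma~\ref{lem:E} applies with $k=2$, uniformly in $n$ and $t$. By \eqref{mass},
\[
y'=4[f]_n+2\ii\int\kappa^{-2}f\,\dd\mu_0,\qquad
f(\kappa)=\kappa^2\int w^2A_x\,\dd x=\kappa^2\int w^2(q\gamma-r\beta)\,\dd x .
\]
From \eqref{BC} and $w(x)\le w(x')(1+|x-x'|)$ we get
\[
\|w\beta\|_2+\|w\gamma\|_2\lesssim(1+|\kappa|^{-1})\|wq\|_2 .
\]
So $|f|\lesssim y$ for bounded $\kappa$.

For $|\kappa|\ge Z$, we have $|\alpha|\lesssim|\beta\gamma|$, and integration by parts gives $f=-2\kappa\int x\alpha\,\dd x$. Put $\widetilde E(\kappa)=\overline{E(\bar\kappa)}$, so that $\kappa\beta_1=B_2+E$ and $\kappa\gamma_1=\bar B_2+\widetilde E$. The last identity in \eqref{rec} gives
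\begin{gather*}
-2\kappa\alpha=-\kappa qr+\big(\ii q\bar B_2+\ii rB_2+\tfrac14q^2r^2\big)+\mathcal D,\\
\mathcal D=\ii q\widetilde E+\ii rE+\alpha_1\big(\alpha+\tfrac12qr\big)+\kappa\beta_1\gamma_1 .
\end{gather*}
By Lemma~\ref{lem:E}, the first three terms of $x\mathcal D$ have $L^1$ norm $\lesssim|\kappa|^{-1}\|wq\|_2$. For the last term, integration by parts gives $\|w^{1/2}\beta_x\|_2^2\lesssim\|w\beta\|_2\|\beta\|_{H^2}$, and likewise for $\gamma$. Then \eqref{rec} yields
\[
\|w^{1/2}\beta_1\|_2^2+\|w^{1/2}\gamma_1\|_2^2\lesssim|\kappa|^{-2}(1+y).
\]
Hence there are $f_1,f_2=O(1+y)$, independent of $\kappa$, such that
\[
|f(\kappa)-\kappa f_1-f_2|\lesssim\langle\kappa\rangle^{-1}(1+y)\qquad\text{for all }\kappa\in\Gamma_\theta .
\]
Since $[\,\cdot\,]_n$ annihilates affine functions, \eqref{trunc} gives $|y'|\lesssim1+y$. We conclude by Gronwall's inequality and Fatou's lemma.
\end{proof}

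By a \emph{classical solution} of \eqref{fDNLS} we mean a solution $q\in C^1(I;H^\infty)$ such that $q(t)\in\cX_{\rm reg}$ and $\|wq(t)\|_2$ is locally bounded.

\begin{theorem}\label{thm:B}
For every $q_0\in\cX_{\rm reg}$, equation \eqref{fDNLS} has a unique classical solution with $q(0)=q_0$. It exists for all $t\in\R$, and it is bounded in every $H^k$ uniformly in time. Its scattering data satisfy
\begin{equation}\label{evol}
s_{11}(\lambda;t)=s_{11}(\lambda;0),\qquad
\rho_1(\lambda;t)=\ee^{4\ii F(\lambda^2)t}\rho_1(\lambda;0),\qquad
c_j(t)=\ee^{4\ii F(z_j)t}c_j(0).
\end{equation}
If data in $\cX_{\rm reg}$ converge to $q_0$ in $\cX$, the solutions converge in $C([-T,T];H^k)$ for all $T$ and $k$.
\end{theorem}

\begin{proof}
Choose $\theta$ and $\mu_0$ for $q_0$ as in Proposition~\ref{prop:equiv}, and let $q(t)=\cT(t)q_0$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:w}, $q\in C^1(\R;H^\infty)$ and $\|wq(t)\|_2$ is locally bounded. Since $a$ is conserved, $q(t)\in\cX_{\rm reg}$ has the same eigenvalues as $q_0$. So Proposition~\ref{prop:equiv} applies at every time with the same $\theta$ and $\mu_0$, and $q$ solves \eqref{fDNLS}.

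Conversely, let $q$ be any classical solution. At each time, Proposition~\ref{prop:equiv} and \eqref{Xn} with $k=3$ express $q_t$ as an $L^2$ limit of vectors $X_\mu(q)$. Each of these annihilates $a$, so $a$ is constant in time. Then $q$ solves \eqref{res} with fixed $\theta$ and $\mu_0$, and Theorem~\ref{thm:A}(iii) gives uniqueness.

To prove \eqref{evol}, let $q_n(t)=\cT_n(t)q_0$, which belongs to $C^1(\R;L^1)$. Let $\lambda\in\Sigma$ or $\lambda=\lambda_j$. By \eqref{zc}, the matrix $\bV^{(n)}=\int\bV_\kappa\,\dd\mu_n$ satisfies $\bU_t-\bV^{(n)}_x+[\bU,\bV^{(n)}]=0$ along $q_n$. Moreover,
\[
\bV^{(n)}\to v_n(z)\sigma_3\quad\text{as }|x|\to\infty,\qquad v_n(z)=\int\frac{z\,\dd\mu_n(\kappa)}{z-\kappa}.
\]
So $\partial_t\phi-\bV^{(n)}\phi$ solves \eqref{KN} for each Jost column $\phi$ defined at $\lambda$. The $t$-derivative of the normalized column vanishes at the end where it is normalized, by its Volterra equation. Therefore
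\[
\partial_t\phi_1^\pm=(\bV^{(n)}-v_n)\phi_1^\pm,\qquad\partial_t\phi_2^+=(\bV^{(n)}+v_n)\phi_2^+ .
\]
It follows that $\partial_ts_{21}=-2v_n(z)s_{21}$ and $\partial_tb_j=-2v_n(z_j)b_j$.

The function $\kappa^2/(z-\kappa)$ differs from $z^2/(z-\kappa)$ by an affine function of $\kappa$. So \eqref{trunc}, \eqref{Bal} and \eqref{mu0} give $v_n(z)\to-2\ii F(z)$, both for real $z$ and for $z=z_j$. Finally, $q_n(t)\to q(t)$ in $L^2$, and by Lemma~\ref{lem:w} also in $L^1$. By (J2) we may pass to the limit, which gives \eqref{evol}.

Now let $q_0^l\to q_0$ in $\cX$, with $q_0^l\in\cX_{\rm reg}$. By (J2) and Rouch\'e's theorem, for large $l$ each disc contains exactly one zero of $a(\cdot;q_0^l)$, there are no other zeros, and these zeros converge. So we can use the same circles for $q_0^l$, and the corresponding measures satisfy $\mu_0^l\to\mu_0$ in total variation. By commutativity, the solution with datum $q_0^l$ is $\cT(t)\ee^{tX_{\mu_0^l-\mu_0}}q_0^l$. Lemmas~\ref{lem:E} and~\ref{lem:apriori} show that $\ee^{tX_{\mu_0^l-\mu_0}}q_0^l\to q_0$ in $H^k$, uniformly for $|t|\le T$. Theorem~\ref{thm:A}(ii) completes the proof.
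\end{proof}

The sign of the exponents in \eqref{evol} agrees with the Riemann--Hilbert problem and the soliton formulas of \cite{ALZ}. It is opposite to the sign displayed in Sec.~2.2 there.

One cannot replace $\cX$ by $\mathcal S$ in Theorem~\ref{thm:B}. For a Schwartz potential, $s_{21}/\lambda$ is a smooth function of $z\in\R$ that equals $\int r\,\dd x$ at $z=0$. But $F$ is not $C^3$ at $0$. So if $q_0\in\mathcal S\cap\cX_{\rm reg}$ and $\int q_0\,\dd x\ne0$, then $q(t)\notin\mathcal S$ for all $t\ne0$.

The same approximation supplies the time part of the Lax pair, which was prescribed only at $x=\pm\infty$ in \cite{ALZ}. Set
\[
\mathbf N_1=z\sigma_3+\ii\lambda\bQ,\qquad
\mathbf N_2=z\mathbf N_1+\tfrac12zqr\,\sigma_3+\lambda\begin{bmatrix}0&B_2\\ \bar B_2&0\end{bmatrix}.
\]

\begin{proposition}
Let $q$ be a solution of \eqref{res} in $H^\infty$, and let $z\notin\Gamma\cup\{0\}$. Then
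\[
\bV=-2\ii\int_{\Gamma_\theta}\big(\kappa^2\bV_\kappa+\kappa\mathbf N_1+\mathbf N_2\big)\dd m(\kappa)+\int\bV_\kappa\,\dd\mu_0(\kappa)
\]
satisfies $\bU_t-\bV_x+[\bU,\bV]=0$. For real $z$, $\bV\to-2\ii F(z)\sigma_3$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
Insert $\kappa A=\kappa+\frac12qr+\alpha_1$, \eqref{E}, and the conjugate expansion of $C$ into \eqref{Vk}. By Lemma~\ref{lem:E}, the first integrand is $O(\langle\kappa\rangle^{-1})$ in $W^{1,\infty}$. By \eqref{trunc}, $\int\bV_\kappa\,\dd\mu_n\to\bV$ in $W^{1,\infty}$. We now integrate \eqref{zc} against $\mu_n$ and let $n\to\infty$, using \eqref{Xn}. The limit as $|x|\to\infty$ follows from the uniform convergence and from $v_n(z)\to-2\ii F(z)$.
\end{proof}

\section{Fractional $N$-soliton solution}
We now specialize to $\rho_1=\rho_2=0$. Let $z_1,\dots,z_N$ be distinct points of the upper half-plane, and let $c_1,\dots,c_N$ be nonzero. It is classical that there is a reflectionless potential $q_0\in\mathcal S\cap\cX_{\rm reg}$ with these data, namely the $N$-soliton of \eqref{DNLS} at time zero \cite{KN78,JLPS,PSS}. Put
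\[
g_j(x,t)=2c_j\exp\big(2\ii z_jx+4\ii z_j^2|2z_j|^\epsilon t\big).
\]

\begin{theorem}\label{thm:C}
For every $N\ge1$ and all $(x,t)\in\R^2$, the linear system
\begin{equation}\label{lin}
f_j=1+\sum_{l=1}^N\frac{\bar z_j\,g_l\,p_l}{\bar z_j-z_l},\qquad
p_j=-\sum_{l=1}^N\frac{\bar g_l\,f_l}{z_j-\bar z_l},\qquad j=1,\dots,N,
\end{equation}
has a unique solution. The function
\begin{equation}\label{Nsol}
q^{[N]}(x,t)=\partial_x\sum_{l=1}^N\frac{\bar g_l\,f_l}{\bar z_l}
\end{equation}
is the potential of the reflectionless Riemann--Hilbert problem of \cite{ALZ}. It is a classical solution of the fDNLS equation \eqref{fDNLS}, and it is the only one with its initial value.
\end{theorem}

\begin{proof}
Let $q(t)$ be the solution given by Theorem~\ref{thm:B} with datum $q_0$. By \eqref{evol}, $q(t)$ is reflectionless, with eigenvalues $z_j$ and constants $c_j\ee^{4\ii F(z_j)t}$. Let $\mathbf Y$ be the matrix from the proof of Proposition~\ref{prop:equiv}, built from $q(t)$, and put $\bM=\mathbf Y\ee^{\ii zx\sigma_3}$. Then $\bM$ has no jump on $\Sigma$, is bounded at infinity, and satisfies $\det\bM=1$ and $\bM(0)=I$. Its residue conditions are those of the Riemann--Hilbert problem in \cite{ALZ}.

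The first row of $\bM$ has the form $(f(z),\lambda p(z))$, with $f$ and $p$ rational. The residue conditions read
\[
\Res_{z_j}f=g_jz_jp(z_j),\qquad\Res_{\bar z_j}p=-\bar g_jf(\bar z_j).
\]
Hence
\[
f(z)=1+\sum_l\frac{z\,g_l\,p(z_l)}{z-z_l},\qquad p(z)=-\sum_l\frac{\bar g_l\,f(\bar z_l)}{z-\bar z_l}.
\]
So $f_j=f(\bar z_j)$ and $p_j=p(z_j)$ solve \eqref{lin}. The terms of order $\lambda$ in \eqref{KN} give $q=\partial_xp(0)$, which is \eqref{Nsol}.

It remains to prove that \eqref{lin} has only one solution. A solution of the homogeneous system defines, by the same formulas without the constant $1$, a row vector $\mathbf u(\lambda)$. It satisfies the same residue conditions, is bounded at infinity, and vanishes at $\lambda=0$. Then $\mathbf u\bM^{-1}$ is entire, bounded and zero at the origin. Thus $\mathbf u=0$, and all $f_j$ and $p_j$ vanish.
\end{proof}

For $N=1$ and $\lambda_1=\xi+\ii\eta$, formula \eqref{Nsol} becomes
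\[
q^{[1]}=-2\ii\bar g_1\frac{1+\bar\chi}{(1+\chi)^2},\qquad\chi=\frac{\bar z_1|g_1|^2}{16\xi^2\eta^2},
\]
so that
\[
|q^{[1]}|^2=\frac{32\xi^2\eta^2}{(\xi^2+\eta^2)\cosh\log|\chi|+\xi^2-\eta^2}.
\]
This is the profile of the one-soliton solution verified in \cite{ALZ}.

\section{Conclusion}
We have written the fDNLS equation as a superposition of commuting flows of the Kaup--Newell system, and proved that this resolvent form is globally well-posed in $H^k$ for all integers $k\ge1$. For the original equation of \cite{ALZ}, we obtained unique global solutions for all data in $\cX_{\rm reg}$, together with an explicit Lax pair and the linear evolution of the scattering data. The $N$-soliton formula then follows for every $N$ without a separate computation.

Outside $\cX_{\rm reg}$, our results concern the resolvent form \eqref{res}, which depends on how the dispersion relation is extended off the real axis. We have not treated the scaling-critical space $L^2$ or the long-time asymptotics. Our bound on $\bR$ near $\kappa=0$ uses the scale invariance of $\|K\|_{\rm HS}$, so the fractional AKNS equations of \cite{ABC} will need an additional low-frequency argument.

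\begin{thebibliography}{99}
\bibitem{ABC} M.~J. Ablowitz, J.~B. Been and L.~D. Carr, \emph{Fractional integrable nonlinear soliton equations}, Phys. Rev. Lett., 128 (2022), 184101.
\bibitem{ABC2} M.~J. Ablowitz, J.~B. Been and L.~D. Carr, \emph{Integrable fractional modified Korteweg--de Vries, sine-Gordon, and sinh-Gordon equations}, J. Phys. A, 55 (2022), 384010.
\bibitem{AL} L. An and L. Ling, \emph{The Riemann--Hilbert approach for the integrable fractional Fokas--Lenells equation}, arXiv:2308.16640.
\bibitem{ALZ} L. An, L. Ling and X. Zhang, \emph{Inverse scattering transform for the integrable fractional derivative nonlinear Schr\"odinger equation}, arXiv:2303.17104.
\bibitem{ALZ2} L. An, L. Ling and X. Zhang, \emph{Nondegenerate solitons in the integrable fractional coupled Hirota equation}, arXiv:2210.08172.
\bibitem{BP} H. Bahouri and G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math., 229 (2022), pp.~639--688; arXiv:2012.01923.
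\bibitem{Bal} A.~V. Balakrishnan, \emph{Fractional powers of closed operators and the semigroups generated by them}, Pacific J. Math., 10 (1960), pp.~419--437.
\bibitem{CCW} M. Chen, T. Chen and Z. Wang, \emph{Well-posedness for KdV-type equations with second-order derivative nonlinearities}, arXiv:2609.28975.
\bibitem{DS} N. Dunford and J.~T. Schwartz, \emph{Linear Operators, Part II}, Interscience, New York, 1963.
\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c{s}an, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, arXiv:2204.12548.
\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an, \emph{Large-data equicontinuity for the derivative NLS}, Int. Math. Res. Not. (2023); arXiv:2106.13333.
\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry and C. Sulem, \emph{Global well-posedness for the derivative non-linear Schr\"odinger equation}, Comm. Partial Differential Equations, 43 (2018), pp.~1151--1195.
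\bibitem{KN78} D.~J. Kaup and A.~C. Newell, \emph{An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys., 19 (1978), pp.~798--801.
\bibitem{KN79} D.~J. Kaup and A.~C. Newell, \emph{Evolution equations, singular dispersion relations, and moving eigenvalues}, Adv. Math., 31 (1979), pp.~67--100.
\bibitem{KNV} R. Killip, M. Ntekoume and M. Vi\c{s}an, \emph{On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE, 16 (2023), pp.~1245--1270.
\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math., 190 (2019), pp.~249--305.
\bibitem{PL} O.~K. Pashaev and J.-H. Lee, \emph{Relativistic DNLS and Kaup--Newell hierarchy}, SIGMA, 13 (2017); arXiv:1704.04078.
\bibitem{PSS} D.~E. Pelinovsky, A. Saalmann and Y. Shimabukuro, \emph{The derivative NLS equation: global existence with solitons}, Dyn. Partial Differ. Equ., 14 (2017), pp.~271--294.
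\bibitem{WZY} W. Weng, M. Zhang and Z. Yan, \emph{Dynamics of fractional $N$-soliton solutions with anomalous dispersions of integrable fractional higher-order nonlinear Schr\"odinger equations}, arXiv:2208.04493.
\end{thebibliography}

\end{document}
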